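\documentclass[amsmath,amssymb,aps]{revtex4}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\Y}{\mathsf{Y}}

\begin{document}

\title{Scattering of Long-Wavelength Gravitational Waves by an Arbitrary Passive Body}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how a low-frequency gravitational wave is scattered by a body with a Schwarzschild exterior and an unknown interior. We assume only that the body is linear, causal and passive; its tidal response need not have an expansion in powers of frequency. Using partial waves, we show that its differential cross section, averaged over frequencies below $W$, differs from that of a black hole by $o(W)$, and by $o(W^3)$ if its static response is finite. Neither rate can be improved. The average is necessary: we construct an elastic star whose scattering amplitude has no long-wavelength limit. We also find the best constant in a sum rule for excess scattering and absorption, and the general form of the first structure-dependent term in the amplitude.
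\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Gravitational waves have now been observed for over a decade \cite{Abbott}. One hope for the coming years is to tell black holes from other compact objects by the way they respond to a varying tidal field. Scattering is the cleanest setting in which to define that response.

Here we ask: if a body of mass $M$ is hidden inside a sphere of radius $R>2M$, how much can its interior change the cross section for a long wave? We take the wave to be weak and monochromatic, and the spacetime in $r\ge R$ to be Schwarzschild. In units with $G=c=1$, the regime of interest is $R\omega\ll1$, with $M/R$ held fixed.

The traditional answer is that the interior does not matter, and that
\begin{equation}
\lim_{\omega\to0}\frac{d\sigma}{d\Omega}=M^2\,\frac{\cos^8(\theta/2)+\sin^8(\theta/2)}{\sin^4(\theta/2)} . \label{classic}
\end{equation}
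This formula was found perturbatively by Westervelt \cite{Westervelt}, Peters \cite{Peters}, and De Logi and Kov\'acs \cite{DeLogi}. Dolan \cite{Dolan} recovered it from the phase shifts of a black hole, correcting an earlier calculation by Matzner and Ryan \cite{Matzner}. The black hole amplitude has since been computed diagrammatically through fifth order in $M\omega$ \cite{BB,Bautista,Brunello5}. Partial-wave methods now give it to every order \cite{Correia,Brunello}, and extend to rotating holes \cite{Carmi}.

Less is known for other bodies. Stratton and Dolan \cite{Stratton} found numerical agreement with (\ref{classic}) for model stars. In effective field theory, the interior first appears at order $\omega^4$, through the Love numbers \cite{Ivanov,Correia}. That conclusion assumes that the tidal response can be expanded in powers of $\omega$. Stability does not guarantee this, because a stable body can have modes at arbitrarily low frequency. The $g$-modes of a stratified star are the familiar example.

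Our main aim is to find what remains true without this assumption. We require only that the body be \emph{passive}, meaning that no work can be extracted from it. It may be dissipative, anisotropic or non-reciprocal. We call it \emph{stiff} if, in addition, its response to a static source is finite. Both terms are defined in section \ref{sec:passive}. Write $\langle X\rangle=W^{-1}\int_0^WX\,d\omega$, and let BH denote the black hole of mass $M$. We show that, in any fixed direction other than the forward one, as $W\to0$,
\begin{equation}
\left\langle\,\left|\frac{d\sigma}{d\Omega}-\frac{d\sigma_\BH}{d\Omega}\right|\,\right\rangle=
\left\{\begin{array}{lll}
o(W) &\quad\text{for every passive body,} &\quad\text{[a]}\\
o(W^3) &\quad\text{for every stiff passive body.} &\quad\text{[b]}
\end{array}\right. \label{main}
\end{equation}
In this sense (\ref{classic}) and its first correction hold for all passive bodies, and the next two corrections hold for all stiff ones. We also bound the influence of the interior, with best possible constants, in Eqs.~(\ref{sumrule}) and (\ref{typical}).

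A second aim is to show that (\ref{main}) is optimal. Neither rate can be improved by any factor that tends to zero. In particular, resonances can outweigh the Love number term in a band average. Nor can the average be dropped. We exhibit a star of relativistic elastic matter whose quadrupole amplitude is unbounded as $\omega\to0$.

The method rests on positive-real (Herglotz) functions, whose use for passive systems is long established \cite{Bernland}. The closest earlier work is that of McLoughlin and Solon \cite{McLoughlin}, who bound Love numbers and quasinormal modes by means of the surface impedance of a compact object. Related bounds on the tidal response appear in \cite{Kehagias,Apostolidis}. We claim no novelty for that framework. Our bound on the first structure-dependent term is a gravitational counterpart of Wigner's causality bound \cite{Wigner,Hammer}. Estimates that hold outside a small set of frequencies are known for scalar waves and a homogeneous ball \cite{Capdeboscq}. To our knowledge, Eq.~(\ref{main}), its optimality, the sum rule and the stellar counterexample are new.

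\section{Analysis}

We proceed as follows. Section \ref{sec:series} recalls the partial wave series. In \ref{sec:passive} we define a passive body and express its scattering matrix through its response on the sphere $r=R$. Sections \ref{sec:radial} and \ref{sec:pr} supply estimates for the radial functions and for the response. These are combined in \ref{sec:amplitudes} to prove the bounds. In \ref{sec:examples} we construct the bodies which show that the bounds are optimal.

In the derivations we set $R=1$ and take $W\le1$. The letters $c$ and $C$ denote positive constants, independent of frequency and of the channel indices. They depend only on $M/R$, except where we treat a stiff body, a fixed angle or a specific example.

\subsection{\label{sec:series}Partial Wave Series}

Label the channels by $\alpha=(l,m,P)$, with $l\ge2$. Let $\psi_\alpha$ be the Zerilli--Moncrief function for polar modes ($P=+1$), and the Cunningham--Price--Moncrief function for axial modes ($P=-1$). We normalise them so that the outgoing radiation is $r^{-1}\sum\psi_\alpha\Y_\alpha$, where the $\Y_\alpha$ are real orthonormal tensor harmonics \cite{Martel}. With a prime denoting $d/dr_*$, where $dr/dr_*=1-2M/r$, they obey
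\begin{equation}
\ddot\psi_\alpha-\psi_\alpha''+V_\alpha\psi_\alpha=J_\alpha . \label{wave}
\end{equation}
Here $J_\alpha$ is an external source. With $\lambda=(l-1)(l+2)/2$, the potentials are \cite{Regge,Zerilli}
\begin{align}
V_-&=\left(1-\frac{2M}{r}\right)\left[\frac{l(l+1)}{r^2}-\frac{6M}{r^3}\right],\nonumber\\
V_+&=\left(1-\frac{2M}{r}\right)\frac{2\lambda^2(\lambda+1)r^3+6\lambda^2Mr^2+18\lambda M^2r+18M^3}{r^3(\lambda r+3M)^2}.
\end{align}
For $r\ge R$, both lie between $(1-2M/R)\,l(l+1)/(4r^2)$ and $2l(l+1)/r^2$. The shifted coordinate $z=r_*-r_*(R)+R$ satisfies $r\le z\le r/(1-2M/R)$. Hence there are constants $c_1,c_2>0$ with
\begin{equation}
c_1^2\,l^2/z^2\le V_\alpha\le c_2\,l^2/z^2 . \label{Vbound}
\end{equation}

At frequency $\omega$, the far field is $\psi_\alpha\sim A^{\rm in}_\alpha e^{-i\omega r_*}+A^{\rm out}_\alpha e^{i\omega r_*}$. The scattering matrix is defined by $A^{\rm out}_\alpha=\sum_\beta S_{\alpha\beta}(-1)^{l_\beta+1}A^{\rm in}_\beta$. For a plane wave with direction $\mathbf n$ and unit polarisation tensor $\mathbf e$, the amplitude in the direction $\mathbf n'$ is
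\begin{equation}
F=\frac{2\pi}{i\omega}\sum_{\alpha,\beta}\Y_\alpha(\mathbf n')\,(S_{\alpha\beta}-\delta_{\alpha\beta})\,\Y_\beta(\mathbf n)\cdot\mathbf e,
\qquad \frac{d\sigma}{d\Omega}=|F|^2 . \label{F}
\end{equation}
This series has the usual Coulomb divergence. We shall only sum the difference of two such series, which converges absolutely. Put $w_\beta=(-1)^{l_\beta}\Y_\beta(\mathbf n)\cdot\mathbf e$. For each $l$ and $P$, the addition theorem gives
\begin{equation}
\sum_m|\Y_\alpha|^2=\frac{2l+1}{4\pi},\qquad \sum_m|w_\alpha|^2=\frac{2l+1}{8\pi}. \label{addition}
\end{equation}

For a spherical body and a circularly polarised wave, $F$ has a helicity-conserving part $f$ and a helicity-reversing part $g$. A change $\delta S^P$ in the $l=2$ elements alters them by
\begin{equation}
\delta f=\frac{5}{4i\omega}(\delta S^++\delta S^-)\cos^4\frac\theta2,\qquad
\delta g=\frac{5}{4i\omega}(\delta S^+-\delta S^-)\sin^4\frac\theta2 . \label{quad}
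\end{equation}
We take one result about the black hole amplitude from the literature \cite{Dolan}. At fixed $\theta\ne0$,
\begin{equation}
f_\BH\to M\frac{\cos^4(\theta/2)}{\sin^2(\theta/2)},\qquad g_\BH\to M\sin^2(\theta/2),\qquad\text{as }\omega\to0. \label{BHlimit}
\end{equation}

\subsection{\label{sec:passive}Passive Bodies}

Take the time dependence $e^{st}$, so that $s=-i\omega$ for a real frequency. Let $u_\alpha\sim e^{-sr_*}$ be the outgoing solution of the homogeneous equation (\ref{wave}), and let $\phi_\alpha\sim r^{-l}$ be the decaying static solution. Since $V_\alpha>0$, $\phi_\alpha$ is positive and decreasing. Outside integrals, these functions are evaluated at $r=R$ unless we say otherwise. Define
\begin{equation}
\kappa_\alpha=-\frac{\phi_\alpha'}{\phi_\alpha},\qquad Z_\alpha(s)=-\frac1s\left(\frac{u_\alpha'}{u_\alpha}+\kappa_\alpha\right).
\end{equation}
The ratio $\chi=u/\phi$ obeys $(\phi^2\chi')'=s^2\phi^2\chi$. It follows that $Z=|u|^{-2}\int_R^\infty\phi^2(|\chi'|^2/s+s|\chi|^2)\,dr_*$, so $\re Z>0$ when $\re s>0$. At real frequency, the Wronskian of $u$ and $\bar u$ gives
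\begin{equation}
\re Z_\alpha(-i\omega)=|u_\alpha|^{-2}. \label{ReZ}
\end{equation}

To motivate our definition, consider the work done by sources outside the body. In the reduced theory \cite{Moncrief}, the power supplied is proportional to $\sum\int J_\alpha\dot\psi_\alpha\,dr_*$. Writing $\psi=\phi\chi$ in (\ref{wave}), we find that the work done up to time $t$ is
\begin{equation}
\frac12\sum_\alpha\int_R^\infty\phi_\alpha^2\left(\dot\chi_\alpha^2+\chi_\alpha'^{\,2}\right)dr_*
+\sum_\alpha\int_{-\infty}^t\dot\psi_\alpha\,(\psi_\alpha'+\kappa_\alpha\psi_\alpha)\big|_{R}\,dt . \label{work}
\end{equation}
Sources can produce any exterior field compatible with a given history on $r=R$. They can therefore make the first term arbitrarily small at a chosen time. So no work can be extracted precisely when the second term is never negative.

Now place a source of strength $\xi_\alpha e^{st}$ on the sphere $r=R$, and write the response there as $\dot\psi_\alpha=\sum_\beta K_{\alpha\beta}(s)\,\xi_\beta e^{st}$. Just inside the source, $\psi'+\kappa\psi=\xi e^{st}-Z\dot\psi$. The condition on (\ref{work}) becomes
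\begin{equation}
\re\,\xi^\dagger K(s)\,\xi\ \ge\ \sum_\alpha\re Z_\alpha(s)\,\big|(K\xi)_\alpha\big|^2,\qquad \re s>0. \label{passive}
\end{equation}
We \emph{define} a passive body to be a matrix $K_{\alpha\beta}(s)$ that is analytic for $\re s>0$ (causality), is real for real $s$, and satisfies (\ref{passive}) for every $\xi$ with finitely many non-zero entries. The body is \emph{stiff} if $|K_{\alpha\beta}(s)|\le Cs$ for all $\alpha,\beta$ and $0<s\le1$. The bounds below use nothing else about the interior.

For a spherical body, $K$ is diagonal:
\begin{equation}
K_{\alpha\alpha}=\frac{1}{Z_\alpha+Z^{\rm in}_\alpha},\qquad Z^{\rm in}_\alpha=\frac1s\left(\frac{\psi_\alpha'}{\psi_\alpha}+\kappa_\alpha\right), \label{diag}
\end{equation}
where $\psi_\alpha$ is the interior solution. Condition (\ref{passive}) then reads $\re Z^{\rm in}\ge0$. For a black hole, $\bar\psi\psi'=\int_{2M}^R[\,|\psi'|^2+(V+s^2)|\psi|^2\,]\,dr_*$, so the condition holds. For real $s$ it also follows that $K_{\alpha\alpha}\le s/\kappa_\alpha$. We show below that $\kappa_\alpha\ge c$. Thus a black hole is a stiff passive body.

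Let $\tilde K=(\re Z)^{1/2}K(\re Z)^{1/2}$. Condition (\ref{passive}) says that $2\tilde K-1$ is a contraction on square-summable sequences. Its adjoint is then a contraction too, and $\|\tilde K\|\le1$. Consequently $k_\xi\equiv\xi^\dagger K\xi$ satisfies
\begin{equation}
\re k_\xi\ge0,\qquad |k_\xi|\le\sum_\alpha\frac{|\xi_\alpha|^2}{\re Z_\alpha}. \label{kxi}
\end{equation}
An analytic function with non-negative real part has boundary values at almost every frequency. By polarisation, so does each $K_{\alpha\beta}$. Statements at real frequency are meant almost everywhere.

To find $S$, consider the solution $\bar u(r)-(\bar u/u)\,u(r)$ in channel $\beta$. It vanishes at $r=R$, where its derivative is $-2i\omega/u_\beta$. Extend it by zero inside, and add the response to a source of strength $-2i\omega/u_\beta$ to cancel the kink. The result is the scattering solution, and we read off
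\begin{equation}
S_{\alpha\beta}(-1)^{l_\beta+1}=-\frac{\bar u_\alpha}{u_\alpha}\,\delta_{\alpha\beta}+2T_{\alpha\beta},\qquad
T_{\alpha\beta}=\frac{K_{\alpha\beta}(-i\omega)}{u_\alpha u_\beta}. \label{S}
\end{equation}
If $F_0$ is the amplitude for $K=0$, then
\begin{equation}
F-F_0=\frac{4\pi i}{\omega}\sum_{\alpha,\beta}\Y_\alpha(\mathbf n')\,T_{\alpha\beta}\,w_\beta . \label{FF0}
\end{equation}
By (\ref{ReZ}), $|T_{\alpha\beta}|=|\tilde K_{\alpha\beta}|$. The contraction property, applied to a row and to a column, gives
\begin{equation}
|T_{\alpha\beta}|\le1,\qquad |T_{\alpha\beta}|^2\le\frac{\re K_{\gamma\gamma}}{|u_\gamma|^2}\quad\text{for }\gamma=\alpha\text{ or }\gamma=\beta. \label{Tbound}
\end{equation}
In a lossless channel of a spherical body, $Z^{\rm in}(-i\omega)$ is imaginary, and the second relation is an equality.

\subsection{\label{sec:radial}Radial Functions}

The potential differs from $l(l+1)/z^2$ by $O(z^{-3}\ln z)$ at large $z$, so the difference has a finite first moment. The standard low-frequency limit of the Jost solution \cite{Newton} therefore applies. For fixed $l$,
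\begin{equation}
u_\alpha=(2l-1)!!\,(i/\omega)^l\,\phi_\alpha\,[1+o(1)]\qquad\text{as }\omega\downarrow0. \label{jost}
\end{equation}
We also need a bound that is uniform in $l$:
\begin{equation}
|u_\alpha|^{-1}\le C\,2^{-l}\,\omega^{\min(l,3)},\qquad 0<\omega\le1. \label{ubound}
\end{equation}
For finitely many $l$, this follows from (\ref{jost}), since $u_\alpha$ is continuous and non-zero.

For large $l$, put $j=c_1l/2\ge3$ and $z_1=j/\omega$. Let $y$ be the real solution with $y(z_1)=1$ and $y'(z_1)=-\omega$. For $z\le z_1$, Eq.~(\ref{Vbound}) gives $V-\omega^2\ge j(j+1)/z^2$. Sturm comparison with $(z_1/z)^j$ then shows that $y(1)\ge(j/\omega)^j$. For $z\ge z_1$, the quantity $E=y'^2+\omega^2y^2$ obeys $E'\le VE/\omega$, and $\int_{z_1}^\infty V\,dz/\omega\le Cl$. Hence $y=\re(a_0u)$ with $|a_0|\le\sqrt2\,e^{Cl}$. It follows that $|u|\ge j^je^{-Cl}\omega^{-3}/\sqrt2$, which proves (\ref{ubound}).

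Next take $0<s\le1$. Integrating $(u'\phi-u\phi')'=s^2u\phi$ gives
\begin{equation}
\frac{Z_\alpha(s)}{s}=\frac{1}{u_\alpha\phi_\alpha}\int_R^\infty u_\alpha\phi_\alpha\,dr_* .
\end{equation}
By the maximum principle, $u(r)/u(R)$ increases to $\phi(r)/\phi(R)$ as $s\downarrow0$. By (\ref{Vbound}), both ratios are at least $e^{-Cl(z-1)}$. Therefore
\begin{equation}
Z_\alpha(s)\ge\frac{cs}{l},\qquad \lim_{s\downarrow0}\frac{Z_\alpha(s)}{s}=I_\alpha\equiv\frac{1}{\phi_\alpha^2}\int_R^\infty\phi_\alpha^2\,dr_* . \label{Zbound}
\end{equation}
The same lower bound gives $\kappa=\phi^{-1}\int_R^\infty V\phi\,dr_*\ge c$, as promised.

The constants in our results involve the two static quadrupole solutions. The axial one follows by reduction of order from the growing solution $r^3$, and the polar one from Chandrasekhar's transformation \cite{Chandra}:
\begin{equation}
\phi_-(r)=5r^3\int_r^\infty\frac{dx}{x^5(x-2M)},\qquad
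\phi_+(r)=\phi_-+\frac M2\left[\phi_-'+\frac{3M(r-2M)}{r^2(2r+3M)}\,\phi_-\right].
\end{equation}
We write
\begin{equation}
N_\pm=\int_R^\infty\frac{\phi_\pm^2\,dr}{1-2M/r}. \label{N}
\end{equation}
For $M\ll R$, both reduce to $1/(3R^3)$.

\subsection{\label{sec:pr}Positive-Real Functions}

Call $k(s)$ positive-real if it is analytic with $\re k\ge0$ for $\re s>0$. We use the following standard facts \cite{Donoghue}. There are a constant $b_0\ge0$ and a positive measure $\mu$ such that
\begin{equation}
\re k(s)=b_0\,\re s+\int\re\frac{1}{s+i\omega}\,d\mu(\omega). \label{herglotz}
\end{equation}
On the boundary, $\re k(-i\omega)\,d\omega\le\pi\,d\mu$, with equality on intervals near which $k$ is bounded. As $s\downarrow0$, $sk(s)\to\mu(\{0\})$. The measure is even if $k$ is real for real $s$. Finally, if positive-real functions converge at every $s>0$, their measures converge vaguely to that of the limit.

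For real $s>0$, Eq.~(\ref{herglotz}) implies
\begin{equation}
\mu([-W,W])\le(s+W^2/s)\,\re k(s). \label{mass}
\end{equation}
Fix $\tau=9/10$. The function $k^\tau$ is also positive-real, and $\re k^\tau\ge\cos(\pi\tau/2)|k|^\tau$. Applying (\ref{mass}) to it with $s=W$ gives Kolmogorov's inequality,
\begin{equation}
\left\langle|k(-i\omega)|^\tau\right\rangle\le C\,|k(W)|^\tau . \label{kolm}
\end{equation}

To treat both cases of (\ref{main}) together, set
\begin{equation}
B=1/W\quad\text{for a general passive body},\qquad B=W\quad\text{for a stiff body}.
\end{equation}
Let $L=\max(l_\alpha,l_\beta)$. The element $K_{\alpha\beta}$ is a combination of the four functions $k_\xi$ with $\xi=e_\alpha+i^je_\beta$, where the $e_\alpha$ are unit vectors and $j=0,\dots,3$. Each obeys $|k_\xi(W)|\le CLB$, either by (\ref{kxi}) and (\ref{Zbound}), or by stiffness. Hence
\begin{equation}
\left\langle|K_{\alpha\beta}(-i\omega)|^\tau\right\rangle\le C(LB)^\tau,\qquad \mu_\alpha\big((0,W]\big)\le C\,l_\alpha WB, \label{Kbounds}
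\end{equation}
where $\mu_\alpha$ is the measure of $K_{\alpha\alpha}$.

For a fixed body and channel, the second bound improves to
\begin{equation}
\mu_\alpha\big((0,W]\big)=o(WB). \label{little}
\end{equation}
In the general case this holds because the intervals $(0,W]$ shrink to the empty set. In the stiff case, divide (\ref{herglotz}) by $s$ and let $s\downarrow0$ to obtain $\int d\mu_\alpha/\omega^2<\infty$. Then $\mu_\alpha((0,W])\le W^2\int_{(0,W]}d\mu_\alpha/\omega^2=o(W^2)$.

\subsection{\label{sec:amplitudes}Scattering Amplitudes}

We now establish three results. The first concerns $D(\omega)$, the supremum of $|F-F_\BH|$ over all directions and polarisations:
\begin{equation}
\int_0^WD\,d\omega\le C(W^4B)^\tau,\qquad \int_0^WD^2\,d\omega=o(W^3B). \label{Dbounds}
\end{equation}

The second is a sum rule. Let $\sigma_{\rm ex}=\int|F-F_\BH|^2d\Omega$, and let $\sigma_{\rm abs}$ be the absorption cross section of the body. For a linearly polarised wave from any direction,
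\begin{equation}
\int_0^W(\sigma_{\rm ex}+\sigma_{\rm abs})\,d\omega\le\frac{5\pi^2}{9}\left(\frac1{N_+}+\frac1{N_-}\right)W^2\,[1+o(1)]. \label{sumrule}
\end{equation}
Here the $o(1)$ is uniform over all passive bodies with the given $M$ and $R$.

The third describes a typical frequency. For each passive body there is a real symmetric $10\times10$ matrix $\mathcal A$ such that, outside a set of frequencies of density zero at $\omega=0$,
\begin{equation}
F-F_\BH=-\frac{4\pi}{9}\,\omega^2\sum_{l_\alpha=l_\beta=2}\Y_\alpha(\mathbf n')\,\mathcal A_{\alpha\beta}\,w_\beta+o(\omega^2),
\qquad 0\le\mathcal A\le{\rm diag}(1/N_P). \label{typical}
\end{equation}

We begin with (\ref{Dbounds}). Since the black hole is itself stiff and passive, it suffices to prove the same bounds for $F-F_0$. By (\ref{addition}) and (\ref{FF0}),
\begin{equation}
|F-F_0|\le\frac C\omega\sum_{\alpha,\beta}L\,|T_{\alpha\beta}| . \label{majorant}
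\end{equation}
As $|T_{\alpha\beta}|\le1$, we may replace it by $|T_{\alpha\beta}|^\tau$. Equations (\ref{ubound}) and (\ref{Kbounds}) then give
\begin{equation}
\int_0^W\frac{|T_{\alpha\beta}|}{\omega}\,d\omega\le C\,2^{-\tau L}\,W^{4\tau-1}\int_0^W|K_{\alpha\beta}|^\tau d\omega\le C\,2^{-\tau L}L^\tau(W^4B)^\tau . \label{L1}
\end{equation}
The number of pairs with a given $L$ grows only polynomially. Summing proves the first bound, and shows that (\ref{majorant}) converges almost everywhere.

For the second bound, use (\ref{Tbound}) with $\gamma$ the channel of larger $l$:
\begin{equation}
\int_0^W\frac{|T_{\alpha\beta}|^2}{\omega^2}\,d\omega\le C\,4^{-L}\,W^{2\min(L,3)-2}\,\mu_\gamma\big((0,W]\big). \label{L2}
\end{equation}
The finitely many terms with $L=2$ are $o(W^3B)$, by (\ref{little}). Those with $L\ge3$ are at most $C4^{-L}LW^5B$. Minkowski's inequality completes the proof of (\ref{Dbounds}). If we use (\ref{Kbounds}) in place of (\ref{little}), we obtain the bound $CW^2$ uniformly over all passive bodies.

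Equation (\ref{main}) now follows from
\begin{equation}
\big||F|^2-|F_\BH|^2\big|\le D^2+2|F_\BH|\,D,
\end{equation}
because $F_\BH$ is bounded at fixed $\theta\ne0$, by (\ref{BHlimit}). The integral of the right-hand side is $o(W^2)+O(W^{2.7})$ in general, and $o(W^4)+O(W^{4.5})$ for a stiff body.

Next we prove the sum rule. For the plane wave, $A^{\rm in}=-2\pi w/(i\omega)$ and $\sigma_{\rm abs}=\sum(|A^{\rm in}|^2-|A^{\rm out}|^2)$. Inserting (\ref{S}) and (\ref{FF0}), we find that the terms quadratic in $T$ cancel in the combination
\begin{equation}
\int|F-F_0|^2d\Omega+\sigma_{\rm abs}=\frac{16\pi^2}{\omega^2}\,\re\,v^\dagger Kv,\qquad v_\alpha=\frac{w_\alpha}{u_\alpha}. \label{optical}
\end{equation}
Replacing $F_0$ by $F_\BH$ changes the frequency integral by $O(W^3)$, by the Cauchy--Schwarz inequality and the bounds just proved.

Let $\xi_\alpha=w_\alpha/\phi_\alpha$ for $l=2$, and $\xi_\alpha=0$ otherwise. By (\ref{jost}) and (\ref{ubound}), $v=-\omega^2\xi/3+v_1$, where $|v_{1\alpha}|\le o(\omega^2)\,2^{-l}\sqrt l$ uniformly in $\alpha$. The expression $(\re v^\dagger Kv)^{1/2}$ is a seminorm in $v$. The triangle inequality and (\ref{Kbounds}) therefore show that $v_1$ changes the integral of (\ref{optical}) by $o(W^2)$, uniformly in the body. What remains is
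\begin{equation}
\frac{16\pi^2}{9}\int_0^W\omega^2\,\re k_\xi(-i\omega)\,d\omega\le\frac{16\pi^3}{9}\,W^2\,\mu_\xi\big((0,W]\big). \label{remaining}
\end{equation}
For linear polarisation $\xi$ is real, so the measure $\mu_\xi$ of $k_\xi$ is even. Apply (\ref{mass}) with $s=\sqrt W$, followed by (\ref{kxi}), (\ref{Zbound}) and (\ref{addition}). This gives
\begin{equation}
2\mu_\xi\big((0,W]\big)\le[1+o(1)]\sum_\alpha\frac{\xi_\alpha^2}{I_\alpha}=[1+o(1)]\,\frac{5}{8\pi}\left(\frac1{N_+}+\frac1{N_-}\right),
\end{equation}
and (\ref{sumrule}) follows.

Lastly we prove (\ref{typical}). On the $l=2$ block, define $A=\lim_{s\downarrow0}sK(s)$. The limit exists by polarisation, and $\xi^\dagger A\xi=\mu_\xi(\{0\})\ge0$. So $A$ is real, symmetric and non-negative. Equations (\ref{kxi}) and (\ref{Zbound}) give $A\le{\rm diag}(1/I_\alpha)$. Thus $\mathcal A_{\alpha\beta}=A_{\alpha\beta}/(\phi_\alpha\phi_\beta)$ lies in the stated range.

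The function $k_\xi(s)-\xi^\dagger A\xi/s$ is positive-real, and is $o(1/s)$ as $s\downarrow0$. By (\ref{kolm}), $\langle|\omega K_{\alpha\beta}(-i\omega)-iA_{\alpha\beta}|^\tau\rangle\to0$. With (\ref{jost}), this becomes
\begin{equation}
\left\langle\left|\omega^{-3}T_{\alpha\beta}-i\mathcal A_{\alpha\beta}/9\right|^\tau\right\rangle\to0,\qquad L=2 .
\end{equation}
For $L\ge3$, Eqs.~(\ref{ubound}) and (\ref{Kbounds}) give $\langle|\omega^{-3}T_{\alpha\beta}|^\tau\rangle\le C(2^{-L}LW)^\tau$. For a stiff body, and in particular for the black hole, they give $C(2^{-L}LW^2)^\tau$ for all $L$.

Since $\tau<1$, the $\tau$-th power is subadditive, and we may sum these bounds in (\ref{FF0}). The remainder in (\ref{typical}), divided by $\omega^2$, therefore tends to zero in $\tau$-th mean. It follows that it tends to zero outside a set of density zero. For a stiff body, the same estimates give $\mathcal A=0$ and
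\begin{equation}
\langle D^\tau\rangle^{1/\tau}=O(W^4). \label{love}
\end{equation}

For a spherical body, $\mathcal A$ has only two distinct entries, $0\le a_\pm\le1/N_\pm$. Combining (\ref{quad}), (\ref{BHlimit}) and (\ref{typical}), we obtain, at typical frequencies,
\begin{equation}
\frac{d\sigma}{d\Omega}-\frac{d\sigma_\BH}{d\Omega}=-\frac59M\omega^2\left[(a_++a_-)\frac{\cos^8(\theta/2)}{\sin^2(\theta/2)}+(a_+-a_-)\sin^6(\theta/2)\right]+o(\omega^2). \label{spherical}
\end{equation}

\subsection{\label{sec:examples}Resonant Bodies}

In this section we show that the results above cannot be improved. Unless stated otherwise, each example responds as a black hole in the channels that we do not specify.

First, the constant in (\ref{sumrule}) is the best possible. Take $Z^{\rm in}_\alpha=I_\alpha\omega_0^2/s$ for $l=2$. By (\ref{Zbound}), $\omega_0K_{\alpha\alpha}(\omega_0s)\to s/[I_\alpha(s^2+1)]$ as $\omega_0\to0$. The measure $\mu_\alpha$ thus acquires a mass $1/(2I_\alpha)$ concentrated at $\omega_0$. It is absolutely continuous away from zero, since $K$ is locally bounded there by (\ref{kxi}). Taking $W/\omega_0$ slightly above $1$ brings (\ref{remaining}), and hence (\ref{sumrule}), arbitrarily close to equality.

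Second, every matrix allowed by (\ref{typical}) occurs. Given a real symmetric $A$ with $0\le A\le I^{-1}$, where $I={\rm diag}(I_\alpha)$, take $K=A[s+(Z-sI)A]^{-1}$ on the $l=2$ block. For $\xi=[s+(Z-sI)A]x$, the two sides of (\ref{passive}) differ by $(\re s)\,x^\dagger(A-AIA)x\ge0$. This inequality also shows that the bracket is invertible. Finally, $sK\to A$ as $s\downarrow0$.

For the rates in (\ref{main}), we need bodies with infinitely many resonances. Let $\eta(W)>0$ be any function that tends to zero with $W$, and let $b_n$ be comparable to $1/n!$. Choose frequencies $\omega_n\downarrow0$ so rapidly that
\begin{equation}
\frac{\omega_n}{\omega_{n-1}},\qquad \omega_n^{1/2},\qquad \eta(2\omega_n),\qquad \omega_n^{-4}\int_0^{2\omega_n}\frac{|T_\BH|^2}{\omega^2}\,d\omega \label{lacunary}
\end{equation}
are all $o(b_n)$. Here $T_\BH$ is the quadrupole element of either parity. The last condition can be met by (\ref{little}) and (\ref{L2}).

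Suppose that a positive-real function has the form
\begin{equation}
k(s)=[1+o(1)]\sum_n\frac{b_ns}{s^2+\omega_n^2}+O(s),\qquad s\downarrow0. \label{chain}
\end{equation}
Then $(\omega_n/b_n)\,k(\omega_ns)\to s/(s^2+1)$ for each $s>0$. By convergence of the measures, that of $k$ gives mass $[\frac12+o(1)]\,b_n$ to the interval $[\omega_n/2,2\omega_n]$.

To show that (\ref{main}a) is optimal, let $1/Z^{\rm in}$ in the polar quadrupole channels equal the sum in (\ref{chain}). Then $Z/Z^{\rm in}\to0$, so $K$ has the form (\ref{chain}). These channels are lossless, and equality holds in (\ref{Tbound}). With (\ref{jost}), this gives
\begin{equation}
\int_0^{2\omega_n}\frac{|T-T_\BH|^2}{\omega^2}\,d\omega\ge c\,b_n\omega_n^2 \label{lowerA}
\end{equation}
for large $n$. When only one parity is altered, Eq.~(\ref{quad}) gives
\begin{equation}
|F-F_\BH|^2=\frac{25}{4\omega^2}\,|T-T_\BH|^2\left[\cos^8(\theta/2)+\sin^8(\theta/2)\right]. \label{onechannel}
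\end{equation}
The interference with $F_\BH$ integrates to $O(\omega_n^{2.7})$, which is negligible beside (\ref{lowerA}). At $W=2\omega_n$, the average in (\ref{main}) is thus at least $c\,b_nW$, and so it is not $O(W\eta(W))$.

For (\ref{main}b) we use a material body. Take a regular static perfect-fluid star lying inside $r=R$, with density $\rho$, pressure $p$, and metric
\begin{equation}
ds^2=e^{2\nu}(-dt^2+dr_*^2)+r^2d\Omega^2 .
\end{equation}
Choose disjoint spherical layers $\mathcal L_n$, with thickness proportional to $1/n!$, in a closed range of radii that excludes the centre and on which $\rho+p>0$. In these layers, replace the fluid by a lamellar elastic solid. The solid resists shear within each sphere, with modulus $\mathcal S(r)$, while neighbouring spheres slide freely. We take it to be unstrained in equilibrium \cite{Carter}, so the background is unchanged. Set
\begin{equation}
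\mathcal S=\tfrac14\,\omega_n^2\,r^2e^{-2\nu}(\rho+p)\quad\text{on }\mathcal L_n,\qquad \mathcal S=0\quad\text{elsewhere}.
\end{equation}
The shear wave speeds are then as small as we like.

Consider an axial $l=2$ perturbation in Regge--Wheeler gauge. Let $h_t$ and $h_*$ be the metric amplitudes, and $\zeta$ the angular displacement. Define $y=r^4e^{-2\nu}[\partial_t(h_*/r^2)-(h_t/r^2)']$. In vacuum, $y/r$ is a constant multiple of $\psi$. The axial Einstein equations \cite{Gerlach}, and the equation of motion of the matter (compare \cite{Schumaker}), are
\begin{align}
&y'=-4h_t-16\pi r^2(\rho+p)(h_t+r^2\dot\zeta),\qquad \dot y=-4h_*,\nonumber\\
&(\rho+p)\,e^{-2\nu}\,\partial_t(h_t+r^2\dot\zeta)=-4\mathcal S\zeta .
\end{align}
On $\mathcal L_n$, the last equation gives $h_t+r^2\dot\zeta=\omega_n^2h_t/(s^2+\omega_n^2)$. In the fluid, this combination vanishes. With $q=-4h_t/r^2$, the system reduces to
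\begin{equation}
y'=\epsilon r^2q,\qquad q'=\left(\frac{4e^{2\nu}}{r^4}+\frac{s^2}{r^2}\right)y,\qquad
\epsilon=1+\frac{4\pi r^2(\rho+p)\,\omega_n^2}{s^2+\omega_n^2}\quad\text{on }\mathcal L_n, \label{star}
\end{equation}
and $\epsilon=1$ elsewhere. The regular solution has $y\propto r^4$ at the centre.

Let $X_s=y/q$. From (\ref{diag}), with $R=1$,
\begin{equation}
sZ^{\rm in}=\frac1{X_s(R)}+\kappa_0,\qquad G(s)\equiv\frac Ks=\left[\frac1{X_s(R)}+\kappa_0+sZ\right]^{-1},\qquad \kappa_0=-\frac{(r\phi)'}{r\phi}. \label{Gstar}
\end{equation}
The constant $\kappa_0$ is positive, because $r\phi$ is the decaying vacuum solution of (\ref{star}) at $s=0$. Moreover,
\begin{equation}
\bar yq\big|_R=\int_0^R\left[\frac{|y'|^2}{\epsilon r^2}+\left(\frac{4e^{2\nu}}{r^4}+\frac{s^2}{r^2}\right)|y|^2\right]dr_* ,
\end{equation}
and $s\epsilon$ is positive-real. Hence $\re Z^{\rm in}\ge0$, and $0<G\le1/\kappa_0$ for real $s$. The coefficients in (\ref{star}) are real at real frequency. This channel is therefore passive, stiff and lossless.

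For real $s$, $X_s$ is positive and obeys the Riccati equation $X_s'=\epsilon r^2-(4e^{2\nu}/r^4+s^2/r^2)X_s^2$. Subtracting this from its $s=0$ version and integrating, we obtain
\begin{equation}
X_0(R)-X_s(R)=\int_0^R\left[(\epsilon|_{s=0}-\epsilon)\,r^2+\frac{s^2X_s^2}{r^2}\right]
\exp\left[-\int_r^R\frac{4e^{2\nu}(X_0+X_s)}{r^4}\,dr_*\right]dr_* . \label{riccati}
\end{equation}
On $\mathcal L_n$ we have $\epsilon|_{s=0}-\epsilon=4\pi r^2(\rho+p)\,s^2/(s^2+\omega_n^2)$. The same identity holds with any upper limit. It shows that $0<X_s\le X_0$, and that $X_s\to X_0$ uniformly as $s\downarrow0$. On the layers, the exponential therefore converges uniformly to a function bounded below by a positive constant.

It follows from (\ref{Gstar}) and (\ref{riccati}) that
\begin{equation}
k(s)=\frac{G(0)-G(s)}{s}
\end{equation}
has the form (\ref{chain}), with $b_n$ comparable to the thickness of $\mathcal L_n$. The $b_n$ are determined by $X_0$ and the background. They do not depend on the $\omega_n$, so we are free to impose (\ref{lacunary}).

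Let $\mu$ be the measure of $K$. Then $G(s)=b_0+\int d\mu/(s^2+\omega^2)$, so $k$ is positive-real with measure $d\mu/\omega^2$. We conclude that $\mu([\omega_n/2,2\omega_n])\ge c\,b_n\omega_n^2$. Arguing as for (\ref{lowerA}), we find
\begin{equation}
\int_0^{2\omega_n}\frac{|T-T_\BH|^2}{\omega^2}\,d\omega\ge c\,b_n\omega_n^4 . \label{lowerB}
\end{equation}

Now consider the stiff passive body that has this axial quadrupole response, and responds as a black hole otherwise. Its interference term integrates to $O(\omega_n^{4.5})$. By (\ref{onechannel}) and (\ref{lowerB}), the average in (\ref{main}) is not $O(W^3\eta(W))$. Thus (\ref{main}b) is optimal.

Dividing (\ref{lowerB}) by the bound (\ref{L1}) gives
\begin{equation}
\mathop{\rm ess\,sup}_{\omega<2\omega_n}\frac{|T-T_\BH|}{\omega}\ge c\,b_n\omega_n^{-1/2}\to\infty . \label{blowup}
\end{equation}
For this body, $d\sigma/d\Omega$ is therefore unbounded as $\omega\to0$ at every angle $\theta\neq0$.

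For the star itself, the other channels need not be known. Orthogonality of the harmonics gives $\sigma_{\rm ex}\ge10\pi|T-T_\BH|^2/\omega^2$. So the star obeys
\begin{equation}
\limsup_{\omega\to0}\sigma_{\rm ex}=\infty,\qquad \langle\sigma_{\rm ex}\rangle\ne O\big(W^3\eta(W)\big). \label{starresult}
\end{equation}
Its quadrupole amplitude has no long-wavelength limit.

\section{\label{sec:discussion}Discussion and Conclusion}

We have determined the sense in which (\ref{classic}) applies to a general compact body. As an ordinary limit it can fail, even for a stiff body. As a statement about band averages it holds for every passive body with a Schwarzschild exterior. Through (\ref{main}), the known black hole series carries over to first order in $M\omega$ for all such bodies, and to third order for stiff ones.

Typical frequencies and band averages behave differently. For a stiff body, Eq.~(\ref{love}) shows that the interior enters at order $\omega^4$ at most frequencies, as effective field theory predicts. Yet narrow resonances can contribute more to an average than that term does, as (\ref{lowerB}) shows. For a body that is not stiff, the interior can enter at order $\omega^2$, with the angular pattern (\ref{spherical}) in the spherical case.

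The universality rests on the absence of monopole and dipole radiation. By (\ref{jost}), a pole of $K$ at zero frequency changes the amplitude in multipole $l$ at order $\omega^{2l-2}$. For electromagnetic waves, $l=1$ is allowed and the change is of order unity, as in Thomson scattering. For gravitational waves it vanishes in the limit.

Our results have some limits. Passivity is a hypothesis. We have verified it for the black hole and for the axial quadrupole of the layered star. For a general star we expect it to follow from positivity of the canonical energy \cite{Hollands}, but we have not proved this. The bodies that saturate (\ref{sumrule}) and (\ref{typical}), and the one used for (\ref{main}a), are specified by boundary conditions rather than by matter models. For weakly gravitating matter, sum rules involving the moment of inertia are stronger than ours \cite{Fronts}. We also expect the $g$-modes of a stratified fluid star to spoil the pointwise limit, but our proof covers only the elastic example.

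Finally, rotation lies outside our analysis. A spinning body can amplify a wave with $\omega<m\Omega_{\rm rot}$, and so it is not passive in the very regime studied here. It would be interesting to know which condition takes the place of (\ref{passive}) in that case.

\begin{thebibliography}{99}

\bibitem{Abbott} B.~P. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{Westervelt} P.~J. Westervelt, Phys. Rev. D \textbf{3}, 2319 (1971).
\bibitem{Peters} P.~C. Peters, Phys. Rev. D \textbf{13}, 775 (1976).
\bibitem{DeLogi} W.~K. De Logi and S.~J. Kov\'acs, Phys. Rev. D \textbf{16}, 237 (1977).
\bibitem{Dolan} S.~R. Dolan, Phys. Rev. D \textbf{77}, 044004 (2008), arXiv:0710.4252.
\bibitem{Matzner} R.~A. Matzner and M.~P. Ryan, Phys. Rev. D \textbf{16}, 1636 (1977).
\bibitem{BB} N.~E.~J. Bjerrum-Bohr, G.~Chen, C.~J. Eriksen and N.~Shah, arXiv:2506.19705; arXiv:2602.06947.
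\bibitem{Bautista} Y.~F. Bautista, M.~Driesse, K.~Haddad and G.~U. Jakobsen, arXiv:2602.06125; arXiv:2606.27544.
\bibitem{Brunello5} G.~Brunello, M.~Meo and S.~Smith, arXiv:2606.28239; arXiv:2608.17946.
\bibitem{Correia} M.~Correia, G.~Isabella and A.~M. Wolz, arXiv:2608.26284.
\bibitem{Brunello} G.~Brunello, L.~Juliano and M.~Meo, arXiv:2612.17204.
\bibitem{Carmi} D.~Carmi, arXiv:2612.40902.
\bibitem{Stratton} T.~Stratton and S.~R. Dolan, Phys. Rev. D \textbf{100}, 024007 (2019), arXiv:1903.00025.
\bibitem{Ivanov} M.~M. Ivanov, Y.-Z. Li, J.~Parra-Martinez and Z.~Zhou, arXiv:2602.06951.
\bibitem{Bernland} A.~Bernland, A.~Luger and M.~Gustafsson, J. Phys. A \textbf{44}, 145205 (2011).
\bibitem{McLoughlin} D.~McLoughlin and M.~P. Solon, arXiv:2611.33285.
\bibitem{Kehagias} A.~Kehagias and A.~Riotto, arXiv:2607.26686.
\bibitem{Apostolidis} T.~Apostolidis, A.~Longo, B.~Salehian and L.~Santoni, arXiv:2609.36025.
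\bibitem{Wigner} E.~P. Wigner, Phys. Rev. \textbf{98}, 145 (1955).
\bibitem{Hammer} H.-W. Hammer and D.~Lee, Phys. Lett. B \textbf{681}, 500 (2009).
\bibitem{Capdeboscq} Y.~Capdeboscq, G.~Leadbetter and A.~Parker, arXiv:1201.2001.
\bibitem{Martel} K.~Martel and E.~Poisson, Phys. Rev. D \textbf{71}, 104003 (2005).
\bibitem{Regge} T.~Regge and J.~A. Wheeler, Phys. Rev. \textbf{108}, 1063 (1957).
\bibitem{Zerilli} F.~J. Zerilli, Phys. Rev. Lett. \textbf{24}, 737 (1970).
\bibitem{Moncrief} V.~Moncrief, Ann. Phys. (N.Y.) \textbf{88}, 323 (1974).
\bibitem{Newton} R.~G. Newton, \emph{Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), Chap.~12.
\bibitem{Chandra} S.~Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983), Chap.~4.
\bibitem{Donoghue} W.~F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation} (Springer, 1974); P.~L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press, 1970).
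\bibitem{Carter} B.~Carter and H.~Quintana, Proc. R. Soc. Lond. A \textbf{331}, 57 (1972).
\bibitem{Gerlach} U.~H. Gerlach and U.~K. Sengupta, Phys. Rev. D \textbf{19}, 2268 (1979).
\bibitem{Schumaker} B.~L. Schumaker and K.~S. Thorne, Mon. Not. R. Astron. Soc. \textbf{203}, 457 (1983).
\bibitem{Hollands} S.~Hollands and R.~M. Wald, Commun. Math. Phys. \textbf{321}, 629 (2013).
\bibitem{Fronts} \emph{Absorption of impulsive gravitational fronts by matter and by black holes}, arXiv:2612.16383.

\end{thebibliography}

\end{document}
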